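# The Berry–Esseen theorem for conditionally centered random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let random vectors $X_i\in\mathbb R^d$ sit on the vertices of a finite graph, and assume only that each has mean zero given its non-neighbours. We prove that, uniformly over convex sets, their sum is close to a Gaussian vector with the random covariance $T=\sum_{i\sim j}X_iX_j^\top$. The error is at most
$$P(T\not\succeq I)+Cd^{1/4}\log^{5/2}(3d)\sum_{i\sim j\sim k}E|X_i||X_j||X_k|.$$
No independence, mixing, boundedness or degree bound is assumed. The theorem covers dependency graphs, conditional neighborhood dependence, and pseudo-likelihood scores of Markov random fields at any temperature. It implies that the Wasserstein bound of Barbour, Karoński and Ruciński for dependency graphs also holds in Kolmogorov distance and over convex sets. We also obtain the optimal rate for the studentized sum.

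## 1. Introduction

### 1.1 Setting

Let $\sim$ be a symmetric and reflexive relation on $\{1,\dots,n\}$, that is, a graph in which each vertex is its own neighbour. Square-integrable vectors $X_1,\dots,X_n\in\mathbb R^d$ are *conditionally centered* if
$$E[X_i\mid X_j: j\not\sim i]=0\quad\text{for every } i.\tag{C}$$
There are three main examples.

* **Dependency graphs.** The $X_i$ are centered, and subfamilies with no edge between them are independent.
* **Markov random fields.** Let $(\xi_i)$ be Markov on the graph, let $h_i$ be a function of $(\xi_k)_{k\sim i}$, and put $X_i=h_i-E[h_i\mid \xi_k:k\ne i]$. If $j\not\sim i$, then $X_j$ does not involve $\xi_i$, so (C) holds. Pseudo-likelihood scores have this form.
* **Conditional neighborhood dependence (CND)**, introduced by Lee and Song [14] to unify the first two. There are $\sigma$-fields $\mathcal M_i$ such that, for non-adjacent sets $J,J'$, the families $(X_i,\mathcal M_i)_{i\in J}$ and $(X_i,\mathcal M_i)_{i\in J'}$ are independent given $\mathcal M_{\nu(J)}$. Here $\nu(J)$ is the outer boundary of $J$. Their centering assumption $E[X_i\mid\mathcal M_{\nu(i)}]=0$ implies (C).

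Sums run over ordered tuples, with repetitions allowed. Put
$$W=\sum_iX_i,\qquad T=\sum_{i\sim j}X_iX_j^\top,$$
$$L_3=\sum_{i\sim j\sim k}E|X_i||X_j||X_k|,\qquad L_3'=\sum_{i\sim j\sim k}E|X_i|\;E|X_j||X_k|.$$
We work with a truncated version of $L_3$. Let
$$a_i=|X_i|,\qquad b_i=\sum_{j\sim i}a_j,\qquad c_i=\sum_{j\sim i}a_jb_j,$$
$$\Lambda=\sum_ia_i\{b_i(b_i\wedge1)+(c_i\wedge1)\},\qquad L=E\Lambda .$$
For comparison with bounds in terms of the maximum degree, let
$$q=\max_i\#\{j:j\sim i\},\qquad \varphi(u)=u^2(u\wedge1),\qquad \Gamma=q^{-1}\sum_i\varphi(qa_i).$$
Clearly $L\le 2L_3$. Lemma 12 shows that $L\le C\,E\Gamma\le Cq^2\sum_iE|X_i|^3$. Throughout, $C$ denotes an absolute constant.

### 1.2 The best previous results

Normalize $W$ to have covariance $I$.

*Conditionally centered fields.* Comets and Janžura [8] proved a studentized central limit theorem that needs no mixing; Deb [9] gives recent extensions. The quantitative result known to me is that of Lee and Song [14] for CND, recalled after Corollary 4. For bounded degrees and bounded summands it has order $n^{-1/4}$ at best.

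*Dependency graphs, $d=1$.* Barbour, Karoński and Ruciński [2] proved in 1989 the bound $C(L_3+L_3')$ for Lipschitz test functions. Kolmogorov versions of their theorem have needed boundedness or higher moments [10, 11]. In terms of the maximum degree, Chen and Shao [7] obtained $Cq^{10}\sum E|X_i|^3$, and Cai, Shao and Zhang [4] reduced the power of $q$ using fourth moments. Janisch [13] recently proved the sharp bound $C\,E\Gamma$, settling conjectures of Raič and of Janisch and Lehéricy.

*Dependency graphs, convex sets.* For bounded vectors, Rinott and Rotar [17] obtained the rate $n^{-1/2}\log n$. Fang [11] removed the logarithm, with a dimension factor $d^{1/4}$. For unbounded vectors, Chen and Fang [5] obtained $n^{-1/2}\log n$ under third moments and $n^{-1/2}$ under fourth moments.

*Dependency graphs, studentized sums.* Zhang [19] has a third-moment bound with a factor of at least $q^9$. The bound in [4] has a better dependence on $q$ and needs fourth moments. Both use a sample-centered version of $T$.

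### 1.3 New results

Let $\gamma_T$ be the law $N(0,T_+)$, where $T_+$ is the positive part of the symmetric matrix $T$. Put $K_d=d^{1/4}\log^{5/2}(3d)$.

**Theorem 1.** *Under* (C), *for every convex Borel set $A\subset\mathbb R^d$,*
$$|P(W\in A)-E\gamma_T(A)|\le P(T\not\succeq I)+CK_dL .$$

The threshold $I$ is only a normalization. Applied to $X/v$, the theorem gives the bound $P(T\not\succeq v^2I)+CK_dL_3/v^3$ for every $v>0$. The matrix $T$ need not concentrate, so phase coexistence is allowed.

**Theorem 2.** *If $\sim$ is a dependency graph for the centered vectors $X_i$ and $\operatorname{Cov}W=I$, then for every convex Borel set $A$,*
$$|P(W\in A)-\gamma_I(A)|\le CK_d\min\{L_3+L_3',\;E\Gamma\}.$$

Thus every Wasserstein rate obtained from the dependency-graph bound of [2] is also a Kolmogorov rate. The second bound extends Janisch's theorem to all dimensions and has no factor $\log n$.

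The first bound can be far smaller than the second. For triangles in $G(m,p)$ with $m^{-1}\ll p\le m^{-1/2}$, the quantity $E\Gamma$ has order $m$, whereas $L_3+L_3'$ has the correct order $(mp)^{-3/2}$. That particular Kolmogorov rate was first obtained by arguments using the independence of the edges [16, 18].

**Theorem 3.** *Let $d=1$. Under* (C), *for every $z\in\mathbb R$,*
$$\big|P\big(W\le z\sqrt{T_+}\big)-\Phi(z)\big|\le P(T<1)+C\min\{(1+|z|)L,\;E\Gamma\}.$$
*For a dependency graph with $\operatorname{Var}W=1$, the left side is at most $C\,E\Gamma$.*

Consider a Markov field with bounded degrees whose scores have bounded third moments. For any fixed $c>0$, the error is at most $P(T<cn)+O(n^{-1/2})$. This is a quantitative form of the Comets–Janžura theorem.

**Corollary 4.** *Let real variables $X_i$ be CND on an undirected graph, with $E[X_i\mid\mathcal M_{\nu(i)}]=0$. Let $\mathcal G$ be contained in every $\mathcal M_i$, set $\mathcal M_\emptyset=\mathcal G$, and assume $\operatorname{Var}(W\mid\mathcal G)=1$. Let $\bar q$ be the average neighbourhood size, and put*
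$$m_p=\max_iE[|X_i|^p\mid\mathcal G],\qquad r_n^2=\operatorname{Var}\Big(\sum_{i\sim j}E[X_iX_j\mid\mathcal M_{\nu(i,j)}]\Bigm|\mathcal G\Big).$$
*Then, almost surely,*
$$\sup_z|P(W\le z\mid\mathcal G)-\Phi(z)|\le C(nq\bar q\,m_3+r_n^2).$$

With $\alpha=nq\bar q\,m_3$, the bound in [14] has the form $\sqrt\alpha+|\log\alpha|(nq^2\bar q\,m_4+r_n^2)^{1/2}$. Corollary 4 squares it and removes both the logarithm and the fourth moment.

*Sharpness.* Take $n/q$ disjoint cliques, each consisting of $q$ copies of an independent random sign divided by $\sqrt{nq}$. Then $T=1$, and $L_3$, $L_3'$, $E\Gamma$ and the Kolmogorov error all have order $\sqrt{q/n}$. So Theorems 1–3 have the optimal order in fixed dimension. I do not claim that $K_d$ is optimal. It is within logarithms of Bentkus's factor $d^{1/4}$ for independent vectors [3], but in that case the factor has recently been removed [15, 20].

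### 1.4 Method

Sharp third-moment bounds are usually proved by conditioning on a few summands and using the independence of the rest. Condition (C) does not allow this. We use three ideas instead.

1. A large class of statistics, including $T$ and truncated forms of $\Lambda$, can be treated as constants in Stein's identity at a cost proportional to $L$.
2. We may therefore smooth the indicator at a *random* scale, chosen from the realized configuration. Once the configuration is localized in this way, a weighted anti-concentration inequality closes on itself.
3. Applying Stein's identity a second time, to the cubic Taylor term, makes the errors summable over scales.

We also use the Ornstein–Uhlenbeck approach of Götze [12], smoothing by distance functions as in Bentkus [3], and the idea of deriving anti-concentration from Stein's identity [7]. Deleting a neighbourhood from the variance estimate appears in [19].

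We write $\lesssim$ for an inequality up to an absolute constant. For symmetric matrices, $|\cdot|$ is the Hilbert–Schmidt norm. For derivatives and other multilinear forms, $\|\cdot\|$ is the operator norm. The 3-tensors to which they are applied carry the dual (projective) norm. Put $\zeta(u)=\min\{1,(2-u)_+\}$ and $s_k=2^{-k}\pi/2$ for $k\ge0$.

## 2. Slowly varying statistics and Stein's identity

Let $Y_i=\sum_{j\sim i}X_j$. We regard $a_i,b_i,c_i,Y_i,W,T,\Lambda$ as functions of a configuration $x\in(\mathbb R^d)^n$, evaluated at $X$ inside expectations. Let $x^{(j)}$ be $x$ with all coordinates $k\sim j$ set to zero.

For a function $F$ of the configuration with values in a normed space, let $[F]$ be the least constant such that
$$|F(x)-F(x^{(j)})|\le[F]\,c_j(x)\quad\text{for all }x,j.$$
For Lipschitz $h$ and for $0\le\omega\le1$,
$$[h(F)]\le \operatorname{Lip}(h)[F],\qquad[\omega F]\le[F]+[\omega]\sup_{\omega\ne0}|F|.\tag{2.1}$$
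In the second rule, $F$ need only be defined on $\{\omega\ne0\}$, and $[F]$ need only be computed over pairs in that set.

**Lemma 5.** *Let $F=\sum_ih(x_i,Y_i,b_i)$, where $h(v,0,0)=0$ and*
$$|h(v,y,b)-h(v,y',b')|\le K|v|\max(|y-y'|,|b-b'|)$$
*whenever $|y|\le b$ and $|y'|\le b'$. Then $[F]\le2K$.*

*Proof.* Passing to $x^{(j)}$ deletes the terms with $i\sim j$. Their total size is at most $K\sum_{i\sim j}a_ib_i=Kc_j$. In each other term, $Y_i$ and $b_i$ change by at most $\sum_{k\sim i,\,k\sim j}a_k$. These changes contribute at most $K\sum_{k\sim j}a_kb_k=Kc_j$. ∎

For $0<s\le1$ define
$$\lambda_s=\sum_ia_ib_i\min\{b_i/s,\;s^{-2/3}\},\qquad\Theta_s=\frac1s\sum_i\zeta(b_i/s)\,x_i\otimes Y_i\otimes Y_i,$$
$$\mu_s=\sum_ia_ib_i\min\{(b_i/s)^2,\;(b_i/s)^{1/2},\;s^{-1/2}\}.$$
Since $T=\sum_ix_iY_i^\top$, Lemma 5 gives
$$[T]\le2,\qquad[\lambda_s]+[\mu_s]+[\Theta_s]\lesssim s^{-2/3}.\tag{2.2}$$
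Termwise comparison gives
$$\mu_s\le\lambda_s\le\Lambda/s,\qquad|\Theta_s|\le2\lambda_s,\qquad\lambda_{s/2}\ge2^{2/3}\lambda_s,\qquad\sum_{k\ge1}s_k\mu_{s_k}\lesssim\Lambda.\tag{2.3}$$
For the last inequality, use $\sum_{s_k\ge b}b^2/s_k+\sum_{s_k<b}\sqrt{bs_k}\lesssim b$ when $b\le1$, and $\sum_k\sqrt{s_k}\lesssim1$ when $b>1$.

A *field* is a measurable map $G(w)=G(w;x)\in\mathbb R^d$ that is $C^1$ in $w\in\mathbb R^d$, with $G$ and $\nabla G$ bounded. Derivatives are always taken in $w$, with $x$ fixed. Put $[G]=\sup_w[G(w;\cdot)]$ and
$$\mathcal SG(w)=\operatorname{tr}(T\nabla G(w))-w\cdot G(w),$$
$$\mathcal RG=\sum_ix_i\cdot\{G(W-Y_i)-G(W)+\nabla G(W)Y_i\}.$$

**Lemma 6.** *Under* (C),
$$E\mathcal RG-E\mathcal SG(W)=E\sum_iX_i\cdot\{G(W-Y_i;X)-G(W-Y_i;X^{(i)})\}.\tag{2.4}$$
*In particular, $|E\mathcal RG-E\mathcal SG(W)|\le2(\sup|G|+[G])L$.*

*Proof.* We have $\mathcal RG-\mathcal SG(W)=\sum_ix_i\cdot G(W-Y_i;x)$. The vector $G(W-Y_i;X^{(i)})$ is a bounded function of the non-neighbours of $i$, so it is orthogonal to $X_i$. This proves (2.4). Each brace in (2.4) has norm at most $2(\sup|G|+[G])(c_i\wedge1)$. ∎

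This lemma is the only use of (C) in the proof of Theorem 1.

**Lemma 7.** *Fix a configuration, $0<s\le1$ and $r\ge s$. Suppose that $|G|+r\|\nabla G\|\le\varepsilon$ everywhere, and that for some number $B$ and all $y$,*
$$|G(W+y)-G(W)|+\sum_{j=1}^mr^j\|\nabla^jG(W+y)\|\le(1+|y|/r)^{3/2}B .$$

(a) *If $m=2$, then $|\mathcal RG|\lesssim sr^{-2}\lambda_sB+\varepsilon s^{-2/3}\Lambda$.*

(b) *If $m=3$ and $r=s$, then $|\mathcal RG-\frac s2\nabla^2G(W)[\Theta_s]|\lesssim s^{-1}\mu_sB+\varepsilon\Lambda$.*

*Proof.* Let $R_i$ be the $i$th term of $\mathcal RG$. Taylor's formula when $b_i\le r$, and the triangle inequality when $b_i>r$, give
$$|R_i|\lesssim a_i\min\{(b_i/r)^2,(b_i/r)^{3/2}\}B.\tag{2.5}$$
We also have
$$|R_i|\le2\varepsilon a_i+a_ib_i\,(B\wedge\varepsilon)/r.\tag{2.6}$$

(a) For $b_i\le s^{1/3}$, use (2.5). The sum of $a_ib_i^2$ over these $i$ is at most $s\lambda_s$. For the other $i$, use (2.6). Summing over them,
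$$\sum a_i\le s^{-2/3}\Lambda,\qquad\sum a_ib_i\le\min\{s^{2/3}\lambda_s,\;s^{-1/3}\Lambda\}.$$
If $r\le s^{1/3}$, use $B$ and the first entry of the minimum. Otherwise use $\varepsilon$ and the second.

(b) For $b_i\le s$, the third-order Taylor remainder is $\lesssim a_i(b_i/s)^3B$. For $b_i>s$, the subtracted term is $\lesssim a_iB$. In that case bound $R_i$ by (2.5) if $b_i\le1$, and by (2.6) if $b_i>1$. ∎

## 3. Gaussian estimates

Put $\kappa=d^{1/4}$ and $\ell=\sqrt{\log(3d)}$, so that $K_d=\kappa\ell^5$. Let $Z\sim N(0,I)$. We use Ball's theorem [1] in the following form (see [3]): for every convex $A'\subset\mathbb R^d$ and every $u>0$,
$$P(\operatorname{dist}(Z,\partial A')\le u)\lesssim\kappa u.\tag{3.1}$$

Fix a convex Borel set $A\ne\emptyset,\mathbb R^d$. In this section, $T$ is a parameter in the convex set $\mathcal T=\{T\succeq I/2\}$. Let $|y|_T=|T^{-1/2}y|\le\sqrt2|y|$.

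### Smoothing the boundary

Let $\delta$ be the signed distance to $\partial A$ in the norm $|\cdot|_T$, negative inside $A$. It is convex and 1-Lipschitz in that norm. Its Moreau envelope is
$$\delta_r(w)=\min_y\{\delta(w+y)+|y|_T^2/(2r)\}.$$
It satisfies $\delta-r/2\le\delta_r\le\delta$. In the norm $|\cdot|_T$, it is 1-Lipschitz and has a $1/r$-Lipschitz gradient.

Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Put
$$\phi_r=\psi(\delta_r/r),\qquad\sigma_r=(1+\delta_r^2/r^2)^{-3/4}\asymp(1+|\delta|/r)^{-3/2}.$$
Then
$$|1_A-\phi_r|\lesssim\sigma_r,\qquad\sigma_r(w+y)\lesssim(1+|y|_T/r)^{3/2}\sigma_r(w).\tag{3.2}$$
For $f\in\{\phi_r,\sigma_r\}$, and for $|T'-T|$ below a small absolute constant,
$$r|\nabla f|+r^2\|\nabla^2f\|\lesssim\sigma_r\ \text{ a.e.},\qquad|f^{T'}-f^T|\lesssim|T'-T|\,\sigma_r^T.\tag{3.3}$$
The first bound follows from the chain rule. For the second, changing $T$ to $T'$ multiplies $|y|_T$ and $\delta$ by $1+O(|T'-T|)$. The minimizer defining $\delta_r$ has $|y|_T\le2r$. Hence $\delta_r$ changes by $O(|T'-T|(|\delta|+r))$, which gives the claim.

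### The Ornstein–Uhlenbeck flow

Let $p_T$ be the density of $\gamma_T$. For $0\le t\le\pi/2$, put
$$w_t=w\cos t+T^{1/2}Z\sin t,\qquad P_tf(w)=Ef(w_t).$$
Thus $P_{\pi/2}1_A=\gamma_T(A)$. For $t>0$ define symmetric $k$-linear forms
$$H_t^kf(w)[v_1,\dots,v_k]=(-1)^k\int f(w\cos t+y\sin t)\,\partial_{v_1}\cdots\partial_{v_k}p_T(y)\,dy .$$
Write $V_tf$ for the vector $H_t^1f$. Differentiation and integration by parts give
$$\nabla H_t^kf=\cot t\;H_t^{k+1}f,\qquad H_t^{k+1}f=\sin t\;H_t^k\nabla f,\tag{3.4}$$
the second for Lipschitz $f$. We will use $t\cot t\le1$ without comment.

For smooth $f$ with bounded derivatives, Gaussian integration by parts gives $\partial_tP_tf=\mathcal SV_tf$. Applying this to $\nabla^kf$ gives
$$\partial_t\big(\sin^{-k}t\;H_t^kf\big)=\sin^{-k}t\;\mathcal SH_t^{k+1}f,\tag{3.5}$$
where $\mathcal S$ acts on the last index. Both sides are integrals of $f$ against Gaussian kernels, so (3.5) holds for all bounded measurable $f$.

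For $0\le t\le r$, put $\Sigma_{t,r}=P_t\sigma_r$ and $\Sigma_t=\Sigma_{t,t}$. By (3.2),
$$\Sigma_{t,r}(w+y)\lesssim(1+|y|/r)^{3/2}\,\Sigma_{t,r}(w).\tag{3.6}$$
Convexity is affine invariant, so (3.1) gives $P(|\delta(w_t)|\le u)\lesssim\kappa u/t$. Integrating over level sets, for all $r,t>0$,
$$P_t\sigma_r\lesssim\kappa r/t.\tag{3.7}$$

**Lemma 8.** *Let $r,t\in(0,\pi/2]$ and $1\le k\le6$. The following hold pointwise in $w$.*

(a) *$\|H_t^k1_A\|\lesssim\ell^k\Sigma_t$.*

(b) *If $t\le r$, $f\in\{\phi_r,\sigma_r\}$ and $0\le j\le2$, then $r^j\|\nabla^jV_tf\|\lesssim\min\{1,\ell\,\Sigma_{t,r}\}$.*

(c) *If $t\ge r$, then $\|H_t^k\sigma_r\|\lesssim\min\{\ell^k,d^2(r/t)^{1/4}\}\,\Sigma_t$.*

(d) *For $f\in\{1_A,\phi_r,\sigma_r\}$, the map $T\mapsto H_t^kf(w)$ on $\mathcal T$ has supremum norm and Lipschitz constant $\lesssim1$. For $f=\sigma_r$, both are also $\lesssim(\kappa r/t)^{5/6}$.*

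*Proof.* For unit vectors $v_j$, we have $H_t^kf(w)[v_1,\dots,v_k]=E[h(Z)f(w_t)]$. Here $h$ is the Hermite polynomial of degree $k$ with coefficient tensor $\bigotimes_jT^{-1/2}v_j$. The $L^2$ norm of such a polynomial is at most $\sqrt{k!}$ times the Hilbert–Schmidt norm of its coefficient tensor. Gaussian hypercontractivity therefore gives $\|h\|_p\lesssim p^{k/2}$ for $p\ge2$.

Let $t\le r$. By (3.2), the ratio $\sigma_r(w_t)/\sigma_r(w\cos t)$ lies between constant multiples of $(1+|Z|)^{-3/2}$ and $(1+|Z|)^{3/2}$. Hence
$$\|\sigma_r(w_t)\|_4\lesssim d^{3/2}\,\Sigma_{t,r}(w).\tag{3.8}$$
Hölder's inequality gives
$$E[|h|\sigma_r(w_t)]\le\|h\|_p\,\|\sigma_r(w_t)\|_1^{1-2/p}\,\|\sigma_r(w_t)\|_2^{2/p}.$$
Take $p=2\ell^2$, so that $d^{3/p}\lesssim1$. We obtain, also for $k=0$,
$$|f|\lesssim\sigma_r\ \text{ and }\ t\le r\quad\Longrightarrow\quad\|H_t^kf\|\lesssim\ell^k\Sigma_{t,r}.\tag{3.9}$$

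(a) Write $H_t^k1_A=H_t^k(1_A-\phi_t)+\sin t\,H_t^{k-1}\nabla\phi_t$, and use (3.2), (3.3) and (3.9).

(b) Write $V_tf=\sin t\,P_t\nabla f$, and $\nabla^jV_tf=\cos^jt\,H_t^1\nabla^jf$ for $j=1,2$. Then use (3.3), (3.9) and $\sigma_r\le1$.

(c) The first bound follows from $\sigma_r\lesssim\sigma_t$ and (3.9). For the second, note that
$$\frac{\sigma_r}{\sigma_t}\asymp\Big(\frac{r(t+|\delta|)}{t(r+|\delta|)}\Big)^{3/2}\lesssim\min\{1,\;\sigma_r+r/t\}.$$
By (3.7), this ratio evaluated at $w_t$ has $L^4$ norm $\lesssim(\kappa r/t)^{1/4}$. Apply Hölder's inequality with exponents $2,4,4$ to $h\cdot\sigma_t\cdot(\sigma_r/\sigma_t)$, and use (3.8).

(d) The derivative of $p_T$ in a symmetric direction $Q$ is $\frac12\operatorname{tr}(Q\nabla^2p_T)$. Varying $T$ in the kernel therefore replaces $h$ by a Hermite polynomial of degree $k+2$ with $L^6$ norm $\lesssim|Q|$. Varying $T$ in $f$ is controlled by (3.3). So the value and the local Lipschitz constant are both
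$$\lesssim\|f(w_t)\|_{6/5}+\|\sigma_r(w_t)\|_{6/5}.$$
Conclude using $0\le f,\sigma_r\le1$, the bound (3.7), and the convexity of $\mathcal T$. ∎

## 4. Proof of Theorem 1

From now on, the objects of Section 3 are built from $T=T(x)$. Put $\eta=\eta_0\ell^{-5}$, where $\eta_0\le1$ is a small absolute constant fixed in Proposition 9.

For $0<s\le1$, an *$s$-weight* is a measurable function $\omega(x)\in[0,1]$ that vanishes unless $T\in\mathcal T$ and $\lambda_s\le\eta$.

Lemma 6, Lemma 7(a) and (3.6) combine as follows. Let $r\ge s$. Suppose that $|G|+r\|\nabla G\|\le\varepsilon$ and $r^j\|\nabla^jG\|\le\beta(x)\Sigma_{t,r}$ for $j=0,1,2$. Then
$$|E\mathcal SG(W)|\lesssim\frac s{r^2}E[\beta\lambda_s\Sigma_{t,r}(W)]+(\varepsilon s^{-2/3}+[G])L.\tag{4.1}$$

### Weighted anti-concentration

**Proposition 9.** *Let $\omega$ be an $s$-weight, and put $N=s^{-2/3}+[\omega]$. Then both*
$$M=\sup_{s\le r\le\pi/2,\ 0\le t\le r}\frac{E[\omega\Sigma_{t,r}(W)]}r\qquad\text{and}\qquad\frac{|E[\omega\,(1_A-P_s1_A)(W)]|}s$$
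*are $\lesssim\kappa E\omega+\kappa^{5/6}s^{-1/6}NL$.*

*Proof.* Note that $M\le1/s<\infty$. Fix $t\le r$ as in the supremum. By (3.5),
$$\Sigma_{t,r}=P_{\pi/2}\sigma_r-\int_t^{\pi/2}\mathcal SV_u\sigma_r\,du.\tag{4.2}$$
The first term is $\lesssim\kappa r$ by (3.7). Here and below, Fubini's theorem applies because $|T|+|W|$ is integrable.

Let $u\le r$ and $f\in\{\sigma_r,\phi_r\}$. Apply (4.1) to $G=\omega V_uf$ at scale $r$. By Lemma 8(b,d), (2.1) and (2.2), we may take $\beta=C\ell\omega$ and $\varepsilon=C$, and we have $[G]\lesssim1+[\omega]$. Since $\lambda_s\le\eta$ wherever $\omega\neq0$,
$$|E[\omega\,\mathcal SV_uf(W)]|\lesssim\ell\eta M+NL.\tag{4.3}$$

Now let $u\ge r$, and put $h(v)=\min\{\ell^3,d^2v^{1/4}\}$. Apply (4.1) to $G=\omega V_u\sigma_r$ at scale $u$, with envelope $\Sigma_u$. By (3.4) and Lemma 8(c,d), we may take $\beta=Ch(r/u)\omega$ and $\varepsilon=C(\kappa r/u)^{5/6}$, and we have $[G]\lesssim\varepsilon(1+[\omega])$. Thus
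$$|E[\omega\,\mathcal SV_u\sigma_r(W)]|\lesssim\frac ru\,h(r/u)\,\eta M+(\kappa r/u)^{5/6}NL .$$
Splitting at $v=d^{-8}$ shows that $\int_0^1h(v)\,dv/v\lesssim\ell^5$. Insert the two estimates into (4.2), divide by $r$, and take the supremum:
$$M\le C\kappa E\omega+C\ell^5\eta M+C\kappa^{5/6}s^{-1/6}NL .$$
Choose $\eta_0$ so that $C\eta_0\le1/2$. This proves the bound on $M$.

For the second quantity, write
$$1_A-P_s1_A=(1_A-\phi_s)-P_s(1_A-\phi_s)-\int_0^s\mathcal SV_u\phi_s\,du .$$
The first two terms are bounded by $C\Sigma_{0,s}$ and $C\Sigma_{s,s}$. The third is handled by (4.3) with $r=s$. The weighted expectation is therefore $\lesssim s(M+NL)$. ∎

### The flow above the smoothing scale

**Proposition 10.** *Let $s\le\pi/4$ and $s\le t\le2s$. Let $\chi$ be an $s$-weight with $[\chi]\lesssim\eta^{-1}s^{-2/3}$. Then*
$$|E[\chi\,\mathcal SV_t1_A(W)]|\lesssim\kappa\ell^4E\mu_s+\kappa\ell^6E(\lambda_s\wedge\eta)^2+\kappa\ell^5s^{-5/6}L .$$

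*Proof.* By (2.1)–(2.3), the functions $\chi\mu_s$ and $\chi\lambda_s^2$ are $s$-weights, and
$$[\chi\mu_s]+[\chi\lambda_s^2]+[\chi\Theta_s]\lesssim s^{-2/3}.$$
We will use that $\ell^6\kappa^{5/6}\lesssim\kappa$.

Let $G=\chi V_t1_A$. By Lemmas 6 and 8(d),
$$E\mathcal SG(W)=E\mathcal RG+O(\ell^5s^{-2/3}L).$$
By (3.4), (3.6) and Lemma 8(a,d), Lemma 7(b) applies with $B=C\ell^4\chi\Sigma_t(W)$ and $\varepsilon=C$. By Proposition 9 for the weight $\chi\mu_s$, its error has expectation
$$\lesssim\ell^4s^{-1}E[\chi\mu_s\Sigma_t(W)]+L\lesssim\kappa\ell^4E\mu_s+\kappa s^{-5/6}L .$$

It remains to bound the cubic term $\frac s2\cot^2t\;E\,H_t^31_A(W)[\chi\Theta_s]$. Its size is $\lesssim s^2|J(t)|$, where
$$J(u)=\sin^{-3}u\;E\,H_u^31_A(W)[\chi\Theta_s],\qquad t\le u\le\pi/2 .$$
We have $|J(\pi/2)|\lesssim E|\Theta_s|\lesssim L/s$. By (3.5),
$$J'(u)=\sin^{-3}u\;E\mathcal SG_u(W),\qquad G_u=H_u^41_A[\chi\Theta_s,\cdot\,].$$
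By (3.4) and Lemma 8(a,d), estimate (4.1) applies to $G_u$ at scale $u$, with envelope $\Sigma_u$, $\beta=C\ell^6\chi\lambda_s$ and $\varepsilon=C$. Moreover $[G_u]\lesssim s^{-2/3}$. Proposition 9 for the weight $\chi\lambda_s^2$ gives
$$|E\mathcal SG_u(W)|\lesssim\frac{\ell^6s}{u^2}E[\chi\lambda_s^2\Sigma_u(W)]+s^{-2/3}L\lesssim\kappa\ell^6E(\lambda_s\wedge\eta)^2+\kappa s^{-5/6}L .$$
Since $s^2\int_t^{\pi/2}\sin^{-3}u\,du\lesssim1$, the same bound holds for $s^2|J(t)|$. ∎

### Choosing the scale

Let $\theta_0=\min\{1,(2\lambda_{\min}(T)-1)_+\}$, where $\lambda_{\min}$ is the least eigenvalue. Then $[\theta_0]\le4$. Also $\theta_0=1$ when $T\succeq I$, and $\theta_0=0$ when $T\notin\mathcal T$. With $\theta=\theta_0$, define
$$\chi_0=\theta,\qquad\chi_k=\theta\,\zeta(2\lambda_{s_k}/\eta)\quad(k\ge1),\qquad\omega_k=\chi_k-\chi_{k+1}.\tag{4.4}$$
The $\chi_k$ decrease with $k$. For $k\ge1$, both $\chi_k$ and $\omega_k$ are $s_k$-weights, and $[\chi_k]+[\omega_k]\lesssim\eta^{-1}s_k^{-2/3}$.

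If $\theta>0$, then $x\ne0$, so $\lambda_{s_k}\to\infty$. Hence for each configuration $\chi_k=0$ eventually, and $\sum_k\omega_k=\theta$. If $\omega_k>0$, then $\eta/2<\lambda_{s_{k+1}}\le2\Lambda/s_k$. Therefore
$$\sum_{k\ge0}s_k\omega_k\le4\Lambda/\eta.\tag{4.5}$$

Put $D_k=(1_A-P_{s_k}1_A)(W)$, so that $D_0=1_A(W)-\gamma_T(A)$ and $|D_k|\le1$. Summation by parts and (3.5) give
$$\theta D_0=\sum_{k=0}^{m-1}\omega_kD_k-\sum_{k=1}^m\int_{s_k}^{2s_k}\chi_k\,\mathcal SV_t1_A(W)\,dt+\chi_mD_m .$$
Take expectations and let $m\to\infty$. The last term tends to zero by dominated convergence.

In the first sum, bound the term $k=0$ by $E\omega_0$ and the others by Proposition 9. By (4.5), the total is
$$\lesssim\kappa\,E\sum_ks_k\omega_k+\frac{\kappa L}{\eta}\sum_ks_k^{1/6}\lesssim\kappa\ell^5L .$$
In the second sum, use Proposition 10. By (2.3),
$$\sum_ks_k\mu_{s_k}\lesssim\Lambda,\qquad\sum_ks_k(\lambda_{s_k}\wedge\eta)^2\le\sum_ks_k\min\{\Lambda/s_k,\eta\}^2\lesssim\eta\Lambda .$$
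So this sum is also $\lesssim\kappa\ell^5L$. We have proved
$$|E[\theta\,(1_A(W)-\gamma_T(A))]|\lesssim K_dL .$$
The contribution of $1-\theta$ is at most $P(T\not\succeq I)$. This proves Theorem 1. ∎

## 5. Deterministic normalization

**Lemma 11.** *Assume* (C) *and $\operatorname{Cov}W=I$. Put $\Delta=E\min\{|T-I|^2,|T-I|\}$. Then $P(T\not\succeq I/2)\le4\Delta$, and for every convex Borel set $A$,*
$$|P(W\in A)-\gamma_I(A)|\lesssim K_dL+\Delta .$$

*Proof.* The first claim is Markov's inequality. Theorem 1 applied to $\sqrt2X$ then gives $|P(W\in A)-E\gamma_T(A)|\lesssim K_dL+\Delta$.

By the Hermite calculation in Lemma 8(d), the first two derivatives of $F(T)=\gamma_T(A)$ on $\mathcal T$ are bounded by absolute constants. Since $0\le F\le1$, for every symmetric $T$,
$$|F(T)-F(I)-F'(I)[T-I]|\lesssim\min\{|T-I|^2,|T-I|\}.$$
Finally, (C) gives $ET=\operatorname{Cov}W=I$, so the linear term has mean zero. ∎

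**Lemma 12.** *Put $\Gamma_i=q^{-1}\sum_{k\sim i}\varphi(qa_k)$ and $L'=\sum_iEa_i\,E(c_i\wedge1)$. Then*
$$\varphi(b_i)\lesssim\Gamma_i,\qquad\Lambda+\sum_ia_i(\Gamma_i\wedge1)\lesssim\Gamma,\qquad L'\lesssim E\Gamma .$$

*Proof.* Both $\varphi(u)$ and $\varphi(\sqrt u)$ are within constant factors of convex functions vanishing at zero. Jensen's inequality and $\varphi(\sqrt{uv})\le\varphi(u)+\varphi(v)$ give
$$\varphi(b_i)\lesssim\Gamma_i,\qquad\varphi(\sqrt{c_i})\lesssim\Gamma_i+q^{-1}\sum_{j\sim i}\Gamma_j .$$
For $u,v\ge0$ we have
$$uv(v\wedge1)\le\varphi(u)+\varphi(v),\qquad u(v\wedge1)\le\varphi(u)+\varphi(\sqrt v)\le\varphi(u)+v .$$
Apply these with $u=qa_i$ and $v=b_i,c_i,\Gamma_i$. Sum over $i$, using $\sum_i\Gamma_i\le q\Gamma$. For $L'$, take $a_i$ from an independent copy of $X$. ∎

**Proof of Theorem 2.** Let $\Pi$ be the projection onto the Hilbert–Schmidt unit ball. It is 1-Lipschitz, and $\Delta=E\langle T-I,\Pi(T-I)\rangle$.

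For $i\sim j$, let $T^{ij}$ be $T$ with the neighbourhoods of both $i$ and $j$ set to zero. It is independent of $(X_i,X_j)$, and $|T-T^{ij}|\le2(c_i+c_j)$. With primes denoting an independent copy,
$$\begin{aligned}\Delta&=\sum_{i\sim j}E\big\langle X_iX_j^\top-EX_iX_j^\top,\ \Pi(T-I)-\Pi(T^{ij}-I)\big\rangle\\&\le4\sum_iE\big[(a_ib_i+a_i'b_i')(c_i\wedge1)\big].\end{aligned}$$
Since $b(c\wedge1)\le b(b\wedge1)+(c\wedge1)$, we obtain
$$\Delta\le8L+4L'.\tag{5.1}$$
Now use Lemma 11, the bounds $L\le2L_3$ and $L'\le L_3'$, and Lemma 12. ∎

**Proof of Corollary 4.** Take all expectations and norms conditionally on $\mathcal G$. The conditional law of $X$ satisfies (C) almost surely, and $L_3\le nq\bar q\,m_3$. By Lemma 11, it suffices to bound $\Delta$.

For $e=(i,j)$ with $i\sim j$, put $Q_e=X_iX_j-E[X_iX_j\mid\mathcal M_{\nu(i,j)}]$, and let $S=\sum_eQ_e$. Then $E(T-1-S)^2=r_n^2$, so
$$\Delta\lesssim E[S\,\Pi(S)]+r_n^2.$$

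Let $S_e$ be the sum of $Q_f$ over the at most $4q^2$ pairs $f$ with an endpoint adjacent to $i$ or $j$. Then $S-S_e$ is measurable with respect to $\mathcal M_{\nu(i,j)}$ together with those $(X_k,\mathcal M_k)$ for which $k$ is adjacent to neither $i$ nor $j$. By CND, $E[Q_e\Pi(S-S_e)]=0$. Therefore
$$E[S\,\Pi(S)]\le\sum_eE\big[|Q_e|\sqrt{2|S_e|}\big]\lesssim\sum_e\|Q_e\|_{3/2}\|S_e\|_{3/2}^{1/2}\lesssim nq\bar q\,m_3 .$$
The last step uses $\|Q_e\|_{3/2}\le2m_3^{2/3}$ and the fact that there are $n\bar q$ pairs $e$. ∎

## 6. Proof of Theorem 3

Let $d=1$ and fix $z$. In this section, $\eta$ is a small absolute constant fixed in Step 2. Let $\theta(x)\in[0,1]$ be any measurable function that vanishes unless $T\ge1/2$ and has $[\theta]\lesssim1$. On $\{T\ge1/2\}$, put
$$U=W/\sqrt T,\qquad\Lambda_z=\Lambda\big\{1+|z|\wedge(|U|+\max_ib_i)\big\}.$$
We first prove
$$|E[\theta\,(1\{U\le z\}-\Phi(z))]|\lesssim L+E[\theta\Lambda_z].\tag{6.1}$$

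**Step 1: Stein's identity for $U$.** Call $g\in C^1(\mathbb R)$ *tame* if $|g|+|g'|\lesssim1$ and $|ug'(u)|\lesssim1+|z|$. Put $\hat g(w)=T^{-1/2}g(w/\sqrt T)$, so that $\mathcal S\hat g(W)=g'(U)-Ug(U)$. For tame $g$ and $T,T'\ge1/2$,
$$|\hat g^{T}(w)-\hat g^{T'}(w)|\lesssim\big(1+|z|\wedge|w/\sqrt T|\big)\,(|T-T'|\wedge1).$$
This follows by differentiating in $T$ when $|T-T'|\le1$, and from boundedness otherwise.

Let $G=\sum_k\omega_k\hat g_k$, where the $g_k$ are uniformly tame and the $\omega_k\ge0$ satisfy $\sum_k\omega_k\le\theta$. Assume that the sum is finite for each configuration. In (2.4), change first $T$ and then the weights. If $T(x)$ or $T(x^{(i)})$ is below $1/2$, only the weights need to be changed. This gives
$$|E\mathcal SG(W)-E\mathcal RG|\lesssim E\Big[\Lambda_z\sum_k\omega_k\Big]+L\sup_u\big(\sup|F_u|+[F_u]\big),\tag{6.2}$$
where $F_u=\sum_k\omega_kg_k(u)$.

**Step 2: anti-concentration.** For $0<s\le1$, put
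$$\tau_s(u)=\big(1+(u-z)^2/s^2\big)^{-3/4},\qquad g_1(u)=\int_z^u\tau_s,\qquad g=g_1-3s\tanh .$$
Then $|g_1|\le3s$, the function $g$ is tame, and $g'-ug\ge\tau_s-6s$.

Lemma 7(a) applies to $\hat g_1$ with $r=s$, $\varepsilon=Cs$ and $B=Cs\,\tau_s(U)$. To check the increment condition, integrate $\tau_s$ if the increment of $U$ is at most $|U-z|/2$, and use $|g_1|\le3s$ otherwise. Also $|\mathcal R\widehat{\tanh}|\lesssim\Lambda$. Hence
$$|\mathcal R\hat g|\lesssim\lambda_s\tau_s(U)+s^{1/3}\Lambda .$$
Let $\omega\le\theta$ be an $s$-weight, and apply (6.2) to $\omega\hat g$. Choose $\eta$ small enough to absorb the term containing $\lambda_s$. We obtain
$$E[\omega\tau_s(U)]\lesssim sE\omega+E[\omega\Lambda_z]+(s^{1/3}+s[\omega])L.\tag{6.3}$$

**Step 3: random smoothing.** The bounded solution of $f'-uf=1\{u\le y\}-\Phi(y)$ is
$$f^y(u)=\Phi(u\wedge y)\,(1-\Phi(u\vee y))/\Phi'(u).$$
It satisfies $|f^y|,|(f^y)'|\le1$ [6, Lemma 2.3]. The formula and the standard bounds on Mills' ratio give $|\partial_yf^y(u)|\le1$, and $|(f^y)'(u)|\le u^{-2}$ for $|u|>|y|$.

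Let $f_k$ be the average of $f^y$ over $y\in[z,z+s_k]$. The $f_k$ are uniformly tame, and $|f_k-f_{k-1}|\lesssim s_k$. Define $\chi_k$ and $\omega_k$ by (4.4), and put $G=\sum_{k\ge0}\omega_k\hat f_k$. Then
$$\theta\,(1\{U\le z\}-\Phi(z))\le\mathcal SG(W)+\sum_ks_k\omega_k .$$
Summation by parts gives
$$\sum_k\omega_kf_k=\theta f_0+\sum_{k\ge1}\chi_k(f_k-f_{k-1}).$$
So the supremum in (6.2) is $\lesssim1+\sum_ks_k^{1/3}\lesssim1$. In view of (4.5), it remains to bound $E\mathcal RG$.

By Stein's equation, $f_k'$ is the sum of a linear ramp on $[z,z+s_k]$ and a bounded function with derivative $\lesssim1+|z|\wedge|u|$. Thus
$$|\mathcal R\hat f_k|\lesssim\Lambda_z+\sum_ia_ib_i\min\{1,b_i/s_k\}\,1\{|U-z|\le s_k+2b_i\}.$$
We split the last sum into three groups.

* The terms with $b_i>s_1$, and all terms when $k=0$, contribute $\lesssim\Lambda$.
* For $k\ge1$, the terms with $b_i\le s_k$ contribute $\lesssim\lambda_{s_k}\tau_{s_k}(U)$.
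* For $1\le m<k$, the terms with $s_{m+1}<b_i\le s_m$ contribute $\lesssim\mu_{s_m}\tau_{s_m}(U)$.

Since $\sum_{k>m}\omega_k\le\chi_m$,
$$|\mathcal RG|\lesssim\theta\Lambda_z+\sum_{k\ge1}(\omega_k+\chi_k\mu_{s_k})\,\tau_{s_k}(U).$$
Apply (6.3) to the weights $\omega_k$ and $\chi_k\mu_{s_k}$. By (2.3) and (4.5),
$$\sum_{k\ge1}s_k(\omega_k+\chi_k\mu_{s_k})\lesssim\Lambda,\qquad\sum_{k\ge1}(\omega_k+\chi_k\mu_{s_k})\lesssim\theta .$$
The second bound holds because $\lambda_{s_k}$ grows geometrically and $\chi_k=0$ once $\lambda_{s_k}\ge\eta$. This proves the upper bound in (6.1). The lower bound follows by applying it to $-X$ and $-z$.

**Step 4: conclusion.** Taking $\theta=\theta_0$ in (6.1) gives the bound $P(T<1)+C(1+|z|)L$.

For the uniform bound, replace $c_i$ by $c_i+\Gamma_i$ in the definitions of $[\,\cdot\,]$ and $\Lambda$. This only decreases $[\,\cdot\,]$ and increases $\Lambda$, and the proofs of Lemma 6 and (6.1) are unchanged. Now $[\Gamma]\le1$, because $\Gamma(x)-\Gamma(x^{(i)})=\Gamma_i$. By Lemma 12, we still have $\Lambda\lesssim\Gamma$.

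Take $\theta=\theta_0\zeta(\Gamma)$. Then $E(1-\theta)\le P(T<1)+E\Gamma$. Where $\theta>0$, we have $\varphi(b_i)\lesssim\Gamma\le2$. Hence
$$\theta\Lambda_z\lesssim\theta\Gamma(1+|U|).$$
The field $G=\theta\Gamma\,\widehat{\tanh}$ satisfies $\sup|G|+[G]\lesssim1$ and $|\mathcal RG|\lesssim\Lambda$. Lemma 6 therefore gives $E[\theta\Gamma\,U\tanh U]\lesssim E\Gamma$. Since $|u|\le1+u\tanh u$, the right side of (6.1) is $\lesssim E\Gamma$, uniformly in $z$.

Finally, for a dependency graph with $\operatorname{Var}W=1$, apply this bound to $\sqrt2X$. Lemmas 11 and 12 and (5.1) give $P(2T<1)\lesssim E\Gamma$. ∎
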